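\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\newcommand{\bbb}{\mathbb{B}}\newcommand{\bbf}{\mathbb{F}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\caa}{\mathcal{A}}\newcommand{\cah}{\mathcal{H}}
\newcommand{\caj}{\mathcal{J}}\newcommand{\cam}{\mathcal{M}}
\newcommand{\cao}{\mathcal{O}}\newcommand{\capp}{\mathcal{P}}
\newcommand{\caq}{\mathcal{Q}}\newcommand{\cau}{\mathcal{U}}
\newcommand{\cax}{\mathcal{X}}\newcommand{\caz}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ov}{\overline}
\newcommand{\an}{\mathrm{an}}
\newcommand{\fw}{\hat{F}_{\omega}}
\newcommand{\zh}{\hat{\mathbb{Z}}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\spec}{Spec}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
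\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\begin{document}
\title[Free normal subgroups of fundamental groups]{Free normal subgroups of the algebraic fundamental group of projective curves in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth connected projective curve of genus at least two over an algebraically closed field of characteristic $p>0$. Assuming only that $X$ is not defined over $\ov{\bbf}_p$, we prove that $\pi_1(X)$ has a normal subgroup of prime index of the form $\fw\rtimes\zh$, where $\fw$ is the free profinite group of countable rank. If $X$ is ordinary, then $\pi_1(X)$ itself has this form. It follows that the second commutator subgroup of $\pi_1(X)$ is free, and that for ordinary $X$ so is the first. We also obtain a version for tame fundamental groups of affine curves.
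\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth connected projective curve of genus $g\ge2$ over an algebraically closed field $k$ of characteristic $p>0$. By \textsc{Grothendieck}'s specialization theorem \cite[Exp.~X]{sga1}, the algebraic fundamental group $\pi_1(X)$ is a quotient of a profinite surface group, and the two groups have the same finite quotients of order prime to $p$. No explicit presentation of $\pi_1(X)$ is known, and the group varies with $X$ (\textsc{Tamagawa} \cite{ta1}). We show that, unless $X$ comes from a finite field, $\pi_1(X)$ is obtained from a free profinite group by at most two procyclic extensions.

We write $\bbf$ for the algebraic closure of $\bbf_p$ and $\fw$ for the free profinite group of countably infinite rank. A curve is \emph{constant} if it can be defined over $\bbf$, and \emph{non-constant} otherwise.

\begin{theorem}\label{mainthm}
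Let $X$ be a non-constant smooth connected projective curve of genus $g\ge2$ over an algebraically closed field of characteristic $p>0$.
\begin{enumerate}
\item If $X$ is ordinary, then $\pi_1(X)$ is a semidirect product $\fw\rtimes\zh$.
\item In general, for every sufficiently large prime $l$, the group $\pi_1(X)$ has an open normal subgroup of index $l$ which is a semidirect product $\fw\rtimes\zh$.
\end{enumerate}
\end{theorem}

The normal subgroups of $\fw$ were classified by \textsc{Melnikov} (\emph{cf.} \cite[chapter 8]{riza}), so the theorem describes all sufficiently deep normal subgroups of $\pi_1(X)$. Denote by $\Pi'$ the closed commutator subgroup of a profinite group $\Pi$.

\begin{corollary}\label{cor1}
Let $X$ be as in Theorem \ref{mainthm}. Then $\pi_1(X)''\cong\fw$, and if $X$ is ordinary, then also $\pi_1(X)'\cong\fw$. If $N$ is a normal subgroup of $\pi_1(X)$ contained in one of these free groups, then all proper open subgroups of $N$ are isomorphic to $\fw$.
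\end{corollary}

There is also a consequence for constant curves.

\begin{corollary}\label{cor2}
Fix $g\ge2$ and a finite group $G$. Then $G$ is a quotient of $\pi_1(X)''$ for all but finitely many isomorphism classes of smooth connected projective curves $X$ of genus $g$ over $\bbf$.
\end{corollary}

Finally, the method applies to the tame fundamental group $\pi_1^t$.

\begin{theorem}\label{tamethm}
Let $C$ be a non-constant affine hyperbolic curve over an algebraically closed field of characteristic $p>0$. Then $\pi_1^t(C)$ has an open subgroup which is a semidirect product $\fw\rtimes\zh$.
\end{theorem}

For the full fundamental group of an affine curve, \textsc{Kumar} \cite[Theorem 4.1]{ku} proved that the commutator subgroup is free. \textsc{Pacheco}, \textsc{Stevenson} and \textsc{Zalesskii} \cite{psz} extended his method to a wide class of normal subgroups, and \textsc{Bary-Soroker} and \textsc{Kumar} \cite{bk} obtained a diamond theorem. Projective curves in characteristic zero are treated in \cite{za} and \cite{bsz}. The introduction of \cite{psz} asks whether a result of this kind holds for projective curves in characteristic $p$, and points out two obstacles. The proofs in the affine case rest on \textsc{Artin--Schreier} covers with large conductor at infinity, which are not available on a projective curve. Moreover, patching constructions of \'etale covers of projective curves, such as those of \cite{st}, change the base curve. Corollary \ref{cor1} gives a result of the requested kind for every non-constant curve, in every positive characteristic.

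Our substitute for wild ramification at infinity is wild ramification at a place of the field of definition. Suppose that a point of order $p$ of the Jacobian reduces to zero at such a place. We attach to it a $\bbz_p$-tower of \'etale covers of $X$ whose stable reductions have components of positive genus over arbitrarily small discs of $X$. A given \'etale cover of $X$ may have very bad reduction, but it splits over all sufficiently small discs. The new components therefore carry covers which are independent of the given one. Nothing is deformed in this construction, so the base curve is preserved. This handles the embedding problems whose kernel is generated by elements of order prime to $p$. Those whose kernel is a $p$-group are handled by \textsc{Deligne}'s trace formula modulo $p$.

Two ingredients have close antecedents. The creation of new components in the stable reduction by means of \'etale covers was studied by \textsc{Tamagawa} \cite{ta2}, and \textsc{Lepage} \cite{le} used towers of $\mu_{p^n}$-torsors to produce components of positive genus over small discs in mixed characteristic. Proposition \ref{tails} is an equal characteristic counterpart of his result, proved by a different argument. To find a suitable place when $X$ is not ordinary, we combine \textsc{Raynaud}'s theta divisor \cite{ra1} with an infinitesimal \textsc{Torelli} argument for \textsc{Prym} varieties. This strategy is taken from \cite{ta1} (\emph{cf.} also \cite{posa}).

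The question of \cite{psz} is not settled here in full. We do not prove freeness for constant curves, and we do not treat every projective normal subgroup whose quotient has an infinitely generated \textsc{Sylow} $p$-subgroup (\emph{cf.} Remark \ref{limits}).

Section \ref{secgroup} contains a freeness criterion for the kernel of an epimorphism to $\zh$. In Section \ref{sectower} we study the $\bbz_p$-tower, and in Section \ref{secsol} we verify the criterion for curves which have such a tower. In Section \ref{secproof} we construct the tower and deduce the results stated above. The Appendix contains the uniform version of \textsc{Hensel}'s lemma used in Section \ref{sectower}.

\section{Profinite group theory}\label{secgroup}

Subgroups of profinite groups are assumed closed and homomorphisms continuous. Curves are smooth and connected, except for special fibers of stable models.

\begin{definition}
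A \emph{finite embedding problem} for a profinite group $N$ is a diagram of epimorphisms
\begin{equation}\label{ep}
\xymatrix{&N\ar@{>>}[d]^{\varphi}\\ \Gamma\ar@{>>}[r]^{\alpha}&G}
\end{equation}
with $\Gamma$ finite. A \emph{solution} is a homomorphism $\lambda:N\to\Gamma$ with $\alpha\circ\lambda=\varphi$. It is \emph{proper} if it is surjective.
\end{definition}

We use the following known facts. The first is \textsc{Iwasawa}'s theorem \cite[\S3.5]{riza}, and the other two can be found in \cite[\S25.4]{frja}.

\begin{theorem}\label{free}
\begin{enumerate}
\item A second countable profinite group all of whose finite embedding problems have proper solutions is isomorphic to $\fw$.
\item A normal subgroup of $\fw$ with abelian quotient is isomorphic to $\fw$.
\item A proper open subgroup of a normal subgroup of $\fw$ is isomorphic to $\fw$.
\end{enumerate}
\end{theorem}

We call a finite group \emph{$p'$-generated} if it is generated by its elements of order prime to $p$. A character with values in $\bbf^{\times}$ is also regarded as a one-dimensional representation over the discrete field $\bbf$.

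\begin{lemma}\label{criterion}
Let $\Pi$ be a finitely generated profinite group and $N$ a normal subgroup with $\Pi/N\cong\zh$. Assume the following.
\begin{enumerate}
\item[(A)] $N$ is projective.
\item[(B)] For every non-zero finite dimensional $\bbf_p$-representation $W$ of $\Pi$, there are infinitely many characters $\psi:\Pi/N\to\bbf^{\times}$ with $H^1(\Pi,W\otimes\psi)\neq0$.
\item[(C)] Let $\varphi:N\twoheadrightarrow G$ be a finite quotient and $H$ a $p'$-generated finite group with an action of $G$. Then there are an open subgroup $U\supseteq N$ of $\Pi$ and an epimorphism $\lambda:U\twoheadrightarrow H\rtimes G$ whose restriction to $N$ lifts $\varphi$.
\end{enumerate}
Then $N\cong\fw$.
\end{lemma}

\begin{proof}
By Theorem \ref{free} (item (1)) we must solve (\ref{ep}) properly. By induction on the order of $H:=\Ker(\alpha)$ we may assume that $H$ is a minimal normal subgroup of $\Gamma$. By (A) there is a solution, say with image $G_1$. Multiplication gives an epimorphism $H\rtimes G_1\to\Gamma$, and $H$ is still minimal normal in $H\rtimes G_1$. Replacing $G$ by $G_1$, we may thus assume that $\Gamma=H\rtimes G$. By minimality, $H$ is either $p'$-generated or an elementary abelian $p$-group.

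In the first case apply (C) to $H\times H$. The subgroup $\lambda(N)$ is normal in $(H\times H)\rtimes G$ with cyclic quotient. Since $H\times H$ is not cyclic, it meets $\lambda(N)$ non-trivially. Hence, after composing $\lambda$ with one of the two projections to $H\rtimes G$, the image of $N$ is a normal subgroup which meets $H$ non-trivially. This image contains $H$ and maps onto $G$, so we have a proper solution.

In the second case $H$ is an irreducible $\bbf_p[G]$-module, and solutions correspond to $1$-cocycles $N\to H$. The image of a solution which is not proper meets $H$ trivially, so such a solution factors through $G$. Suppose that no solution is proper. Then $H^1(N,H)$ is finite. Extend $\varphi$ to an open subgroup $U\supseteq N$ \cite[Lemma 8.3.8]{riza} and put $W=\Ind_U^{\Pi}H$. As an $N$-module, $W$ is a finite direct sum of conjugates of $H$, so $H^1(N,W)$ is finite. For every character $\psi$ of $\Pi/N$ there is an exact sequence
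$$
H^1(\Pi/N,W^N\otimes\psi)\longrightarrow H^1(\Pi,W\otimes\psi)\longrightarrow\bigl(H^1(N,W)\otimes\psi\bigr)^{\Pi/N}.
$$
Let $\gamma$ generate $\Pi/N$. The outer terms are the cokernel of $\psi(\gamma)\gamma-1$ on $W^N\otimes\bbf$ and its kernel on $H^1(N,W)\otimes\bbf$. These spaces are finite dimensional, so both terms vanish for all but finitely many $\psi$. This contradicts (B).
\end{proof}

\section{A tower of $p$-covers}\label{sectower}

\emph{Terminology.} Let $F$ be a complete discretely valued field of characteristic $p$ with algebraically closed residue field $\kappa$. Let $\Omega$ be the completion of an algebraic closure $\ov{F}$, with valuation ring $\cao$ and maximal ideal $\fm$. The letter $\varpi$, possibly with decorations, denotes a non-zero element of $\fm$. The letter $A$ denotes a ring $\cao\langle t_1,\dots,t_s\rangle$ of restricted power series, and $\bbb:=\spec(A\otimes_{\cao}\Omega)$. Thus $A$ is a $\varpi$-adically complete domain, and $\bbb$ is normal and connected.

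An \emph{$\Omega$-curve} is a projective curve $X$ of genus at least $2$ over $\Omega$ which is defined over $\ov{F}$. We denote by $\cax$ its stable model over $\cao$, by $J$ its Jacobian, and by $\caj=\Pic^0_{\cax/\cao}$ the semi-abelian model of $J$. The latter comes from the identity component of a \textsc{N\'eron} model over a finite extension of $F$ \cite[chapter 9]{blr}. We identify $X(\Omega)$ with $\cax(\cao)$.

\subsection{Discs}\label{discs}
We recall the structure of the \textsc{Berkovich} space $X^{\an}$ of an $\Omega$-curve (\emph{cf.} \cite[chapter 4]{be} and \cite{bpr}).
\begin{enumerate}
\item[(a)] The dual graph of $\cax_{\kappa}$ embeds canonically in $X^{\an}$. Its image $\Sigma$ is the \emph{skeleton}. The residue field of a vertex is the function field of the corresponding component. By stability, vertices of genus $0$ have valence at least $3$.
\item[(b)] A point has \emph{positive genus} if its residue field is a function field of positive genus over $\kappa$. Every such point is a vertex of $\Sigma$.
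\item[(c)] The points reducing to a given smooth closed point of a component form an open disc, whose boundary is the vertex of that component.
\item[(d)] $\Sigma$ is the set of points with no neighborhood isomorphic to an open disc. Every connected component of $X^{\an}\setminus\Sigma$ is an open unit disc.
\end{enumerate}

For $x\in X(\Omega)$, let $t$ be a coordinate centered at $x$ on the open unit disc of (d) which contains $x$. We denote by $D(x,\varpi)$ the closed disc $|t|\le|\varpi|$. A finite \'etale cover \emph{splits} over a disc if the preimage of the disc is a disjoint union of copies of it.

\begin{lemma}\label{cong}
There is a non-zero $a\in\cao$ such that, for all $x\in X(\Omega)$ and all $\varpi$,
\begin{enumerate}
\item the disc $D(x,\varpi)$ is parametrized by a point of $\cax(\cao\langle t_1\rangle)$ congruent to $x$ modulo $\varpi$;
\item every point of $\cax(\cao)$ congruent to $x$ modulo $a\varpi$ lies in $D(x,\varpi)$.
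\end{enumerate}
\end{lemma}

\begin{proof}
At a node $e$ the model has a formal equation $uv=a_e$ with $0\neq a_e\in\fm$. Let $a$ be the product of the $a_e$. If $x$ reduces to a smooth point, take for $t$ a formal parameter of $\cax$ along $x$. Both assertions are then clear. If $x$ reduces to $e$, we can take $t=u/u(x)-1$. Then $u=u(x)(1+\varpi t_1)$, $v=v(x)(1+\varpi t_1)^{-1}$ is the parametrization in (1), and (2) follows from $|u(x)|\ge|a_e|\ge|a|$.
\end{proof}

\begin{lemma}\label{splits}
Let $Z\to X$ be a finite \'etale \textsc{Galois} cover. There is $\varpi$ such that the cover splits over $D(x,\varpi)$ for every $x\in X(\Omega)$.
\end{lemma}

\begin{proof}
Normalizing over a finite extension of $F$, we obtain a finite model $\caz\to\cax$ of the cover. Every $x$ lifts to $\caz(\cao)$. By Lemma \ref{hensel} and Lemma \ref{cong} (item (1)), there is $\varpi$, independent of $x$, such that the cover has a section over $D(x,\varpi)$. A \textsc{Galois} cover with a section splits.
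\end{proof}

\subsection{Wild characters}
For $x\in X(\Omega)$, the map $\iota_x:X\to J$, $y\mapsto[y-x]$, induces an isomorphism $\pi_1(X)^{\mathrm{ab}}\cong\pi_1(J)$ which is independent of $x$. So a homomorphism $\theta:\pi_1(X)\to\bbz_p$ can be viewed as a homomorphism on $\pi_1(J)$, \emph{i.e.}, as a linear form on the free $\bbz_p$-module $T_pJ=\varprojlim J[p^n](\Omega)$. Denote by $\theta_n\in H^1(J,\bbz/p^n\bbz)$ its reduction modulo $p^n$. This is the class of an extension of $J$ by $\bbz/p^n\bbz$. Hence for every $\Omega$-scheme $T$ the map
\begin{equation}\label{additive}
J(T)\longrightarrow H^1(T,\bbz/p^n\bbz),\qquad b\longmapsto b^*\theta_n,
\end{equation}
is additive.

\begin{definition}
A \emph{small point} is a point $b\in\caj(A)$, for some $A$, which is congruent to $0$ modulo some $\varpi$. A homomorphism $\theta:\pi_1(X)\to\bbz_p$ is a \emph{wild character} if $b^*\theta:\pi_1(\bbb)\to\bbz_p$ is non-zero for some small point $b$.
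\end{definition}

\begin{lemma}\label{wild}
\begin{enumerate}
\item If the kernel of $\caj(\cao)\to\caj(\kappa)$ contains a point $z$ of order $p$, then $X$ has a wild character.
\item Let $f:Y\to X$ be a finite morphism of $\Omega$-curves. The pullback to $\pi_1(Y)$ of a wild character of $X$ is wild.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\zeta_1,\dots,\zeta_g$ be parameters of the formal group of $\caj$, and choose $\varpi$ dividing all the $\zeta_i(z)$. The equations $\zeta_i=\varpi t_i$ define a small point $b$, and $z=b(\tau)$ for some $\tau\in\bbb(\Omega)$. The power series $\varpi^{-1}[p](\varpi t)$ define an endomorphism $\mu$ of $\bbb$ with $[p]\circ b=b\circ\mu$ and $\mu(0)=\mu(\tau)=0$.

Write $[p]=v\circ u$, where $u:J\to J_1$ is purely inseparable and $v:J_1\to J$ is \'etale with group $J[p](\Omega)=T_pJ/pT_pJ$. The image of $(\mu,u\circ b):\bbb\to\bbb\times_JJ_1$ is connected and contains $(0,0)$ and $(0,u(z))$. So $z$ lies in the monodromy group of $\bbb\times_JJ_1\to\bbb$. Any linear form on $T_pJ$ whose reduction modulo $p$ does not vanish at $z$ is therefore wild.

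(2) The pullback $\theta_Y$ of $\theta$ is induced by the norm $J_Y\to J$. The homomorphism $f^*:J\to J_Y$ extends to the semi-abelian models, so it carries a small point $b$ to a small point $b_Y$. The composite of $f^*$ and the norm is multiplication by $\deg f$. Hence $b_Y^*\theta_Y=(\deg f)\,b^*\theta$, which is non-zero if $b^*\theta$ is.
\end{proof}

A wild character becomes surjective, and stays wild, after division by a suitable power of $p$. For the rest of this section $\theta$ is a surjective wild character of $X$, and $X_n\to X$ is the connected \'etale $\bbz/p^n\bbz$-cover defined by $\theta_n$. The next result says that no single $\varpi$ works in Lemma \ref{splits} for the whole tower. It is essential that $n$ does not depend on the disc.

\begin{proposition}\label{nonsplit}
For every $\varpi$ there is $n\ge1$ such that $X_n\to X$ splits over none of the discs $D(x,\varpi)$, $x\in X(\Omega)$.
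\end{proposition}

\begin{proof}
Put $m=2g-1$ and let $\cax^{(m)}$ be the $m$-th symmetric power of $\cax$. By \textsc{Riemann--Roch}, the morphism
$$
X\times X^{(m)}\longrightarrow X\times J,\qquad(x,E)\longmapsto(x,[E-mx]),
$$
is smooth. Let $\capp$ be the closure in $\cax\times\cax^{(m)}\times\caj$ of the graph of its second component. Let $a$ be as in Lemma \ref{cong}, and let $\varpi'$ be the element given by Lemma \ref{hensel} for the morphism $\capp\to\cax\times\caj$ and the modulus $(a\varpi)^m$.

Choose a small point $b\in\caj(A)$ with $b^*\theta\ne0$, and let $p^c\bbz_p$ be the image of $b^*\theta$. For any $\varpi_0$, the kernel of $\caj(A/\varpi_0^2)\to\caj(A/\varpi_0)$ is an $A$-module, hence is killed by $p$. So there is $e\ge0$ with $p^eb\equiv0\pmod{\varpi'}$. We claim that any $n$ with $p^{n-c-e}>m!$ has the required property.

Suppose that $X_n\to X$ splits over $D=D(x,\varpi)$. We apply Lemma \ref{hensel} to the points $(x,mx,0)\in\capp(\cao)$ and $(x,p^eb)\in(\cax\times\caj)(A)$. It gives $E\in\cax^{(m)}(A)$ with
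$$
E\equiv mx\pmod{(a\varpi)^m}\qquad\text{and}\qquad[E-mx]=p^eb\quad\text{in }J(\bbb).
$$
Let $\bbb'\to\bbb$ be the pullback of $X^m\to X^{(m)}$ along $E$. It is finite flat of degree $m!$, and it comes with morphisms $x_1,\dots,x_m:\bbb'\to X$ such that $p^eb=\sum_i\iota_x\circ x_i$ in $J(\bbb')$.

We check that each $x_i$ maps the affinoid space of $\bbb'$ into $D$. It suffices to do so on $\Omega$-points, since these are dense. Evaluating at such a point, we get $y_1,\dots,y_m\in\cax(\cao)$ whose sum in $\cax^{(m)}(\cao)$ is congruent to $mx$ modulo $(a\varpi)^m$. In particular all the $y_i$ lie in any affine open neighborhood $\cau$ of the section $x$. Let $h$ be a regular function on $\cau$ with $h(x)=0$. The elementary symmetric functions of the $h(y_i)$ are divisible by $(a\varpi)^m$, hence so is each $h(y_i)^m$. Thus $y_i\equiv x\pmod{a\varpi}$, and $y_i\in D$ by Lemma \ref{cong}.

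Since the cover splits over $D$, all the classes $(\iota_x\circ x_i)^*\theta_n$ vanish. By (\ref{additive}) the torsor $(p^eb)^*\theta_n=p^e\,b^*\theta_n$ on $\bbb$ has a section over $\bbb'$. But its connected components have degree $p^{n-c-e}>m!$ over $\bbb$, which is a contradiction.
\end{proof}

\subsection{Components of positive genus}
We need an elementary property of $p$-covers of discs, analogous to a theorem of \textsc{Raynaud} \cite{ra2} in mixed characteristic.

\begin{lemma}\label{tree}
Let $D$ be the closed unit disc over $\Omega$ and $\xi$ its \textsc{Gauss} point. Let $W\to D$ be a connected finite \'etale cover whose \textsc{Galois} closure has $p$-power degree. Then $W$ has exactly one point above $\xi$, and $W$ contains no loop.
\end{lemma}

\begin{proof}
For the first assertion we may assume that the cover is \textsc{Galois}. If there were several points above $\xi$, their stabilizers would lie in a normal subgroup of index $p$. We would get a non-trivial cover $y^p-y=h(t)$ of $D$ whose equation has a solution $y$ in the completed residue field $\cah(\xi)$.

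In $h$ we may discard the constant term and the terms of norm less than $1$, and replace $\beta t^{pj}$ by $\beta^{1/p}t^j$. So we may assume that $h$ is a polynomial with $|h|\ge1$ in which all exponents are prime to $p$. Choose $c\in\Omega$ with $|c|^p=|h|$. Then $|y|\le|c|$. Dividing the equation by $c^p$ and reducing, we obtain $\bar y^p-\epsilon\bar y=\bar h$ with $\bar y\in\kappa(t)$, $\epsilon\in\kappa$, and $\bar h$ a non-zero polynomial of degree prime to $p$. This forces $\bar y$ to be a polynomial, and comparing degrees gives a contradiction.

The space $W$ retracts onto a finite graph. If it contained a loop, it would have a connected topological $\bbz/p\bbz$-cover $W'$. Then $W'\to D$ would satisfy the hypothesis of the lemma and have $p$ points above $\xi$, which we have just excluded.
\end{proof}

\begin{proposition}\label{tails}
For every $\varpi$ there are $n\ge1$ and a point of positive genus in $X_n^{\an}$ whose image in $X^{\an}$ lies in a disc $D(x,\varpi)$.
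\end{proposition}

\begin{proof}
Take $n$ as in Proposition \ref{nonsplit} for $\varpi^2$, and write $f:X_n^{\an}\to X^{\an}$ for the cover. The group $\bbz/p^n\bbz$ acts faithfully on the stable reduction of $X_n$ \cite[Theorem 1.11]{demu}. So its subgroup of order $p$ moves some smooth closed point, and this point has trivial stabilizer. Let $D_0$ be the open disc attached to it in \ref{discs} (c), and let $y_0$ be the vertex which bounds $D_0$. Put $\xi=f(y_0)$.

As $D_0$ is disjoint from its translates, $f$ maps it isomorphically onto an open disc $f(D_0)$ over which $f$ splits. This disc does not meet $\Sigma$, by \ref{discs} (d), and its closure is $f(D_0)\cup\{\xi\}$. Choose an $\Omega$-point $x$ in it. In the coordinate centered at $x$, the disc $f(D_0)$ is given by $|t|<\rho$ for some $\rho\le1$. By the choice of $n$ we have $\rho\le|\varpi|^2$. Therefore $\xi$ lies in $D=D(x,\varpi)$ and is not its \textsc{Gauss} point.

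Let $W$ be the connected component of $f^{-1}(D)$ containing $y_0$. By Lemma \ref{tree} it has a unique point $w$ above the \textsc{Gauss} point of $D$, and any point $y$ of $W$ is joined to $w$ by a unique arc $[y,w]$ in $W$. An arc of $X_n^{\an}$ can leave $W$ only through $w$.

Suppose that $y\in W\setminus\{w\}$ is a vertex of genus $0$ of the skeleton of $X_n$. It has valence at least $3$, so some edge leaves $y$ in a direction different from that of $[y,w]$. Since $W$ contains no loop, this edge stays in $W\setminus\{w\}$ and ends at a vertex $y'$ with $[y,w]\subsetneq[y',w]$. There are only finitely many vertices. Starting from $y_0$ and repeating this step, we reach a vertex of positive genus in $W$.
\end{proof}

\section{Solving the embedding problems}\label{secsol}

Our goal in this section is the following result. When $S$ is empty, the group in its statement is $\pi_1(X)$.

\begin{theorem}\label{key}
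Let $X$ be an $\Omega$-curve which has a wild character. Let $S\subset X(\ov{F})$ be a finite set with $\#S\ne1$. Then $\pi_1^t(X\setminus S)$ is a semidirect product $\fw\rtimes\zh$.
\end{theorem}

Propositions \ref{patch} and \ref{trace} will provide conditions (C) and (B) of Lemma \ref{criterion}, respectively.

\subsection{The case of a $p'$-generated kernel}
We build the required cover on a stable reduction and then lift it.

\begin{proposition}\label{patch}
Let $Y$ be an $\Omega$-curve with a wild character $\theta$. Let $\varphi:\pi_1(Y)\to G$ be a homomorphism to a finite group with $\varphi(\Ker\theta)=G$, and let $H$ be a $p'$-generated finite group with an action of $G$. Then there are an open subgroup $U\supseteq\Ker\theta$ and an epimorphism $U\twoheadrightarrow\Gamma:=H\rtimes G$ lifting $\varphi_{|U}$.
\end{proposition}

\begin{proof}
We may assume that $\theta$ is surjective. Let $Y_n\to Y$ be the tower defined by $\theta$ and $Z\to Y$ the $G$-cover defined by $\varphi$. The curves $Z_n=Z\times_YY_n$ are connected, because $\varphi(\Ker\theta)=G$. Let $h_1,\dots,h_d$ be generators of $H$ of order prime to $p$.

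\emph{Free orbits of components.} A point of type 2 of $Y^{\an}$ does not lie in arbitrarily small discs. Applying Proposition \ref{tails} $d$ times, with smaller and smaller $\varpi$, we thus find distinct points $\xi_1,\dots,\xi_d\in Y^{\an}$, each of which is the image of a point of positive genus at some level of the tower. By Lemma \ref{splits} we may assume that each $\xi_i$ lies in a disc over which $Z\to Y$ splits. A point above a point of positive genus again has positive genus, by \textsc{L\"uroth}'s theorem. So for a single large $n$ there are points $y_i\in Y_n^{\an}$ of positive genus above all the $\xi_i$.

The fiber of $Z_n\to Y_n$ over $y_i$ is a free $G$-orbit of points of positive genus. By \ref{discs} (b), the stable reduction $Z_0$ of $Z_n$ has $d$ components of positive geometric genus which lie in distinct free $G$-orbits. Let $\tilde Z_0$ be the normalization of $Z_0$, and $C_1,\dots,C_d$ the corresponding components of $\tilde Z_0$.

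\emph{A cover of the special fiber.} The group $\Gamma$ acts on the trivial cover $\tilde Z_0\times H$ by
$$
h\sigma\cdot(z,h')=(\sigma z,\,h\,\sigma(h')),\qquad h,h'\in H,\ \sigma\in G.
$$
For each $i$ choose a connected \'etale \textsc{Galois} cover $C_i'\to C_i$ with group $\langle h_i\rangle$. It exists because $C_i$ has positive genus and $h_i$ has order prime to $p$. Over the disjoint union $\bigcup_{\sigma\in G}\sigma C_i$ we replace the trivial cover by the induced cover $\Ind_{\langle h_i\rangle}^{\Gamma}C_i'$. For each point $z\in C_i$ above a node, choose a point $z'\in C_i'$ above $z$, and identify $\gamma z'$ with $\gamma(z,1)$ for all $\gamma\in\Gamma$. This identifies the new fibers over the branches of the nodes with the old ones, compatibly with $\Gamma$. Gluing them as in $Z_0\times H$, we obtain an \'etale $H$-torsor $V_0\to Z_0$ with an action of $\Gamma$ lifting that of $G$.

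We claim that $V_0$ is connected. Consider the curves $\sigma C_i'$ for $\sigma\in G$, and the curves $C\times\{1\}$ for the remaining components $C$ of $\tilde Z_0$. There is one of them over each component. Each is connected and passes through $(z,1)$ for every point $z$ of that component lying above a node. As $Z_0$ is connected, they all lie in the same connected component of $V_0$. This component is stable under $h_i$, because $C_i'$ is. Hence it is stable under $H$ and equals $V_0$.

\emph{Lifting.} Restriction to $Z_0$ is an equivalence between the finite \'etale covers of the stable model of $Z_n$ and those of $Z_0$ \cite[Exp.~X, Th\'eor\`eme 2.1]{sga1}. So $V_0$ lifts, together with the action of $\Gamma$. The lift is a semistable curve with connected special fiber, and therefore its generic fiber $V$ is connected. Then $V\to Y_n$ is an \'etale \textsc{Galois} cover with group $\Gamma$, and $V/H=Z_n$ as $G$-covers. We take $U=\pi_1(Y_n)$.
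\end{proof}

\subsection{The case where the kernel is a $p$-group}\label{psec}
In this subsection $X$ is any projective curve of genus $g\ge2$ over an algebraically closed field of characteristic $p$. Let $S$ be a finite set of closed points, $j:X\setminus S\to X$ the inclusion, and $\Pi=\pi_1^t(X\setminus S)$.

Let $W$ be a representation of $\Pi$ in characteristic $p$. Since tame inertia groups have order prime to $p$, the functor $W\mapsto j_*W$ is exact, and the \textsc{Leray} spectral sequence gives $H^1(\Pi,W)=H^1(X,j_*W)$. Moreover $H^2(X,j_*W)=0$, because a projective curve has $p$-cohomological dimension at most $1$. Hence $H^1(\Pi,-)$ is right exact on such representations, and $\mathrm{cd}_p(\Pi)\le1$.

We use the following form of the trace formula modulo $p$ \cite[Th\'eor\`eme 2.2]{de}. For a constructible sheaf of vector spaces over a finite field of characteristic $p$ on a projective curve over $\bbf_q$, the sum of the local \textsc{Frobenius} traces at the rational points equals the alternating sum of the traces on geometric cohomology.

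\begin{proposition}\label{trace}
Let $W$ be a non-zero finite dimensional $\bbf$-representation of $\Pi$, and $M\ge1$ an integer. There are infinitely many characters $\psi:\Pi\to\bbf^{\times}$ of order prime to $M$ with $H^1(\Pi,W\otimes\psi)\ne0$.
\end{proposition}

\begin{proof}
We may assume that $p$ divides $M$ and, by right exactness, that $W$ is irreducible. The action factors through the group $Q$ of a connected tame \textsc{Galois} cover. Spreading out and specializing, we find a pair $(X_0,S_0)$ over $\bbf$ such that $\Pi\to Q$ factors through a specialization epimorphism $\Pi\twoheadrightarrow\pi_1^t(X_0\setminus S_0)$ \cite[Exp.~XIII]{sga1}. Inflation is injective on $H^1$, so we may assume that the base field is $\bbf$.

Choose $\bbf_q$ over which $X$, $S$, the cover with its $Q$-action, and a point $x_0\in X$ are defined. Embed $X$ in its Jacobian $J$ by means of $x_0$. For $x\in X(\bbf_{q^n})$ let $t_n(x)\in\bbf$ be the \textsc{Frobenius} trace of $j_*W$ at $x$. By \textsc{Burnside}'s theorem the trace of $W$ is not identically zero on $Q$. By \textsc{Chebotarev}'s theorem, the number of $x\in X(\bbf_{q^n})$ with $t_n(x)\ne0$ therefore tends to infinity with $n$.

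Let $R_n\subseteq J(\bbf_{q^n})$ be the subgroup of elements killed by a power of $M$, and put $\Lambda_n=J(\bbf_{q^n})/R_n$. \textsc{Frobenius} acts on the $M$-power torsion of $J(\bbf)$ through a profinite group whose order involves only finitely many primes. From now on $n$ is a large prime not among them, so that $R_n=R_1$.

For $r\ne0$ the intersection $X\cap(X+r)$ is finite, since otherwise translation by $r$ would preserve $X$ and hence the theta divisor. So only finitely many points of $X(\bbf)$ are congruent modulo $R_1$ to another point of $X(\bbf)$. It follows that for large $n$ the function
$$
\Phi:\Lambda_n\longrightarrow\bbf,\qquad\Phi(\lambda)=\sum_{x\in X(\bbf_{q^n}),\ x\mapsto\lambda}t_n(x),
$$
is non-zero. Its support has at most $\#X(\bbf_{q^n})$ elements.

We now use the uncertainty principle for the abelian group $\Lambda_n$, whose order is prime to $p$. The number of characters $\psi$ of $\Lambda_n$ with
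\begin{equation}\label{sum}
\sum_{\lambda\in\Lambda_n}\Phi(\lambda)\psi(\lambda)=\sum_{x\in X(\bbf_{q^n})}t_n(x)\psi(x)\ne0
\end{equation}
is the dimension of the span of the translates of $\Phi$. The supports of a basis of translates cover $\Lambda_n$. So this dimension is at least $\#\Lambda_n/\#X(\bbf_{q^n})$, which is asymptotic to $q^{(g-1)n}/\#R_1$ and tends to infinity.

The \textsc{Lang} isogeny attaches to $\psi$ a rank one local system on $X_{\bbf_{q^n}}$ with trace function $x\mapsto\psi(x)$. The resulting characters of $\Pi$, still denoted by $\psi$, have order prime to $M$. They are pairwise distinct, because the pullback of the \textsc{Lang} isogeny to $X$ is geometrically connected \cite[chapter VI]{se}. If (\ref{sum}) holds, the trace formula shows that $H^0(\Pi,W\otimes\psi)$ or $H^1(\Pi,W\otimes\psi)$ is non-zero. As $W$ is irreducible, the first possibility occurs for at most one $\psi$.
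\end{proof}

\subsection{Proof of Theorem \ref{key}}
Put $\Pi=\pi_1^t(X\setminus S)$, a finitely generated profinite group, and let $\theta$ be a surjective wild character of $X$. We construct an epimorphism $\chi=(\chi_l)_l:\Pi\to\prod_l\bbz_l=\zh$ whose kernel satisfies the conditions of Lemma \ref{criterion}. This suffices, since every epimorphism to $\zh$ splits.

Let $W_1,W_2,\dots$ be a list of the non-zero finite dimensional $\bbf_p$-representations of $\Pi$ in which each isomorphism class occurs infinitely often. By Proposition \ref{trace} we can choose successively non-trivial characters $\psi_i:\Pi\to\bbf^{\times}$ of pairwise coprime orders with $H^1(\Pi,W_i\otimes\psi_i)\ne0$.

Put $\chi_p=\theta$. Let $l\ne p$. It divides the order of at most one $\psi_i$, and the maximal abelian pro-$l$ quotient of $\Pi$ is a non-zero free $\bbz_l$-module. So the epimorphisms $\Pi\to\bbz_l$ through which the $l$-primary parts of all the $\psi_i$ factor form a non-empty open subset of $\Hom(\Pi,\bbz_l)$. If $S\ne\emptyset$, then $\#S\ge2$, and vanishing on the inertia group at a point of $S$ is a non-trivial linear condition. We can therefore choose $\chi_l$ in this open subset so that it vanishes on none of these inertia groups. Then $\chi$ is surjective, and it is injective on every inertia group. Let $N=\Ker(\chi)$. All the $\psi_i$ are trivial on $N$, so (B) holds.

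For (A) we must show that $\mathrm{cd}_l(N)\le1$ for every prime $l$. For $l=p$ this was noted in Subsection \ref{psec}. For $l\neq p$ it suffices to show that $H^2(N_1,\bbf_l)=0$ for every open subgroup $N_1$ of $N$. This group is the direct limit of the $H^2(U,\bbf_l)$ over the open subgroups $U\supseteq N_1$ of $\Pi$, and $H^2(U,\bbf_l)$ embeds in the \'etale $H^2$ of the corresponding cover of $X\setminus S$. The latter vanishes if $S\ne\emptyset$. If $S=\emptyset$, it is killed by passing to any further cover of degree divisible by $l$. Since $l^{\infty}$ divides $[\Pi:N_1]$, the limit is zero.

For (C), let $\varphi:N\twoheadrightarrow G$ be given, and extend it to an open subgroup $U_0\supseteq N$. The kernel of the extension contains an open normal subgroup $U_1$ of $\Pi$. There are finitely many conjugacy classes of inertia groups $I$ over $S$, and $I\cap N=1$. After shrinking $U_0$, which is normal in $\Pi$, we thus have $I\cap U_0\subseteq U_1$ for all $I$. Then $\varphi$ factors through $\pi_1(Y)$, where $Y$ is the smooth compactification of the cover attached to $U_0$. It is an $\Omega$-curve, and the pullback $\theta_Y$ of $\theta$ is wild by Lemma \ref{wild}. The image of $N$ lies in $\Ker(\theta_Y)$, so $\varphi(\Ker\theta_Y)=G$. Now (C) follows from Proposition \ref{patch}. \hfill$\square$

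\section{Proof of Theorem \ref{mainthm} and its consequences}\label{secproof}

It remains to find a place at which Lemma \ref{wild} applies. Let $B$ be a projective curve over an algebraically closed field $k_0$ of characteristic $p$, with function field $K$. An abelian variety over $K$ is \emph{isotrivial} if over $\ov{K}$ it can be defined over $k_0$. Let $\caa\to B$ be a semi-abelian scheme with abelian generic fiber, and let $\omega_{\caa}$ be the determinant of its bundle of invariant differentials. We use the theorem that $\deg\omega_{\caa}>0$ unless $\caa_K$ is isotrivial (\emph{cf.} \cite[chapitre XI]{mb} and \cite[chapter V, \S2]{fc}).

\begin{lemma}\label{hasse}
Suppose that $\caa_K$ is ordinary and not isotrivial. Then there is a closed point of $B$ such that, taking for $F$ the completion of $K$ at this point, the kernel of $\caa(\cao)\to\caa(\kappa)$ contains a point of order $p$.
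\end{lemma}

\begin{proof}
The determinant of the differential of the \emph{Verschiebung} $V:\caa^{(p)}\to\caa$ is a non-zero section of $\omega_{\caa}^{p-1}$. Since the degree is positive, it vanishes at some closed point. Over the completed local ring of that point, $\Ker(V)$ is separated, quasi-finite and flat. Its connected component through the origin is therefore finite and flat. This component has rank greater than $1$, because it is not \'etale, and its generic fiber is \'etale. So it has a non-zero $\cao$-point, which reduces to $0$. As $\cao$ is perfect, this point is the image under the relative \textsc{Frobenius} of a point $z\in\caa(\cao)$. Then $z\ne0$, $pz=0$, and $z$ reduces to $0$.
\end{proof}

\begin{proposition}\label{exist}
Let $X$ be a non-constant projective curve of genus $g\ge2$ over $k$. Then $X$ is defined over a subfield $K\subset k$ which is a function field in one variable over an algebraically closed field, and for which the following hold.
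\begin{enumerate}
\item If $X$ is ordinary, then $X_{\Omega}$ has a wild character for some place of $\ov{K}$.
\item For every sufficiently large prime $l$ there is a connected cyclic \'etale cover $Y\to X_{\ov{K}}$ of degree $l$ such that $Y_{\Omega}$ has a wild character for some place of $\ov{K}$.
\end{enumerate}
Here $\Omega$ is the completion of $\ov{K}$ at the place in question.
\end{proposition}

\begin{proof}
Let $\cam$ be the fine moduli scheme over $\bbf$ of curves of genus $g$ with a level structure, of level at least $3$ and prime to $p$. The curve $X$ defines a non-closed point of $\cam$, with residue field $K_1\subset k$. Let $s_1,\dots,s_d$ be a transcendence basis of $K_1/\bbf$. Let $k_0$ be the algebraic closure of $\bbf(s_2,\dots,s_d)$ in $k$, and put $K=k_0K_1$. Then $K$ is a function field in one variable over $k_0$, and we regard $X$ as a curve over $K$. Since $K$ is the residue field of the corresponding point of $\cam_{k_0}$, a non-zero $k_0$-derivation of $K$ has a non-zero \textsc{Kodaira--Spencer} class $\eta\in H^1(X,\omega_X^{-1})$. The derivation extends to all finite separable extensions of $K$, and we pass to such extensions freely.

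(1) We may assume that $X$ has stable reduction at all places. Its Jacobian $J$ is not isotrivial, by \textsc{Torelli}'s theorem. The assertion follows from Lemmas \ref{hasse} and \ref{wild}.

(2) Consider the following conditions on a non-trivial line bundle $L\in J(\ov{K})$.
\begin{enumerate}
\item[(i)] The \textsc{Frobenius} map $H^1(X,L)\to H^1(X,L^p)$ is injective.
\item[(ii)] The cup product with $\eta$ is a non-zero map $H^0(X,\omega_X\otimes L)\to H^1(X,L)$.
\end{enumerate}
By \textsc{Raynaud}'s theorem \cite[th\'eor\`eme 4.1.1]{ra1}, condition (i) holds outside a divisor. Condition (ii) is open on $J\setminus\{0\}$, where both spaces have dimension $g-1$. We show that it is satisfied by some $L$.

By \textsc{Serre} duality $\eta$ is a non-zero linear form on $H^0(X,\omega_X^2)$. The linear system $|\omega_X^2|$ has dimension $3g-4\ge2$, so there is a quadratic differential $\beta$ with $\langle\eta,\beta\rangle\ne0$ which has two distinct zeros $x$ and $x'$. Write its divisor as $x+x'+E+E'$, with $E$ and $E'$ effective of degree $2g-3$. The divisors $x+E$ and $x'+E$ are not linearly equivalent, so we may assume that $x+E$ is not canonical. Put $L=\cao_X(x+E)\otimes\omega_X^{-1}$. Then $\beta=\beta_1\beta_2$ with $\beta_1\in H^0(\omega_X\otimes L)$ and $\beta_2\in H^0(\omega_X\otimes L^{-1})$, and $\langle\eta\cup\beta_1,\beta_2\rangle=\langle\eta,\beta\rangle\ne0$.

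Thus (i) and (ii) hold outside an effective divisor $\Xi$ of $J_{\ov{K}}$. Let $l\ne p$ be a prime. The divisor $[l]_*\Xi$ is numerically equivalent to $l^{2g-2}\Xi$, and its multiplicity at $0$ is at least $\#(\Xi\cap J[l])$. A multiplicity is bounded by the degree in a fixed projective embedding, so $\#(\Xi\cap J[l])\le l^{2g-2}\deg\Xi$. On the other hand $J[l]$ has more than $l^{2g-1}$ subgroups of order $l$, and two of them meet only in $0$. Hence, for $l>\deg\Xi$, there is $L$ of order $l$ all of whose non-trivial powers satisfy (i) and (ii).

Let $Y\to X$ be the cyclic cover defined by $L$, and let $P\subset J_Y$ be its \textsc{Prym} variety. After a separable extension of $K$ they are defined over $K$, and $Y$ has stable reduction at all places. Then $P$ has semi-abelian reduction at all places. The isogeny $J\times P\to J_Y$ has degree prime to $p$, and
$$
H^1(P,\cao_P)=\bigoplus_{i=1}^{l-1}H^1(X,L^i),\qquad H^0(P,\Omega^1_P)=\bigoplus_{i=1}^{l-1}H^0(X,\omega_X\otimes L^i).
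$$
By (i), $P$ is ordinary. The \textsc{Kodaira--Spencer} class of $Y$ is the pullback of $\eta$, so the \textsc{Kodaira--Spencer} map of $P$ is the cup product with $\eta$. It is non-zero by (ii). An isomorphism of abelian varieties over $\ov{K}$ is defined over a separable extension of $K$, and it follows that $P$ is not isotrivial.

By Lemma \ref{hasse}, at some place $P$ has a point of order $p$ which reduces to $0$. The inclusion $P\to J_Y$ extends to the semi-abelian models, so $J_Y$ has such a point too. We conclude by Lemma \ref{wild}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The fundamental group of a projective curve is unchanged by an extension of algebraically closed base fields. We use this for $\ov{K}\subset k$ and $\ov{K}\subset\Omega$, and apply Theorem \ref{key}, with $S=\emptyset$, to the curves of Proposition \ref{exist}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tamethm}]
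Since $C$ is hyperbolic, its smooth compactification has a \textsc{Galois} cover $X$ of degree prime to $p$ and genus at least $2$ which is branched exactly at the points at infinity and has at least two ramification points \cite[Exp.~XIII, Corollaire 2.12]{sga1}. The automorphisms of $X$, and hence its ramification points and the curve $C$, are defined over every algebraically closed field of definition of $X$. In particular $X$ is non-constant. Take $K$ and $Y$ as in Proposition \ref{exist} (item (2)), and let $S\subset Y(\ov{K})$ be the set of points above the points at infinity of $C$. Then $\#S\ge2$, and $\pi_1^t(Y\setminus S)$ is an open subgroup of $\pi_1^t(C)$. Tame fundamental groups are also unchanged by extensions of algebraically closed base fields, so Theorem \ref{key} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Put $\Pi=\pi_1(X)$. If $U=\fw\rtimes\zh$, then $U'$ is a normal subgroup of $\fw$ with abelian quotient, so $U'\cong\fw$ by Theorem \ref{free} (item (2)). For ordinary $X$ we can take $U=\Pi$. In general we can take $U$ normal of prime index in $\Pi$. Then $\Pi''\subseteq U'\subseteq\Pi'$, so $U'/\Pi''$ is abelian, and $\Pi''\cong\fw$ for the same reason. The last assertion is Theorem \ref{free} (item (3)).
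\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Suppose that there are infinitely many exceptions. Then the exceptional curves are dense in some irreducible subvariety $T\subseteq\cam$ of positive dimension. The curve over the geometric generic point of $T$ is non-constant. By Corollary \ref{cor1}, its fundamental group has a finite quotient $Q$ such that $G$ is a quotient of $Q''$. Spreading out the corresponding cover, we see that $Q$ is a quotient of the fundamental group of every curve in a dense open subset of $T$. None of these curves is exceptional, which is a contradiction.
\end{proof}

\begin{remark}\label{limits}
Ordinarity is used in Theorem \ref{mainthm} (item (1)) only to produce a point of order $p$ which reduces to $0$. So the same conclusion, and the freeness of $\pi_1(X)'$, hold for every $\Omega$-curve with good reduction whose $p$-rank exceeds that of its reduction. A curve of $p$-rank zero has no wild character, and for a non-constant curve of this kind our method reaches $\pi_1(X)''$ but not $\pi_1(X)'$. For a constant curve, every \'etale cover extends to an \'etale cover of the constant model and splits over all the discs $D(x,\varpi)$. Hence neither the curve nor any of its \'etale covers has a wild character, and a different idea is needed.
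\end{remark}

\section{Appendix}

The following lemma is a special case of the approximation results of \textsc{Tougeron} and \textsc{Elkik} (\emph{cf.} \cite{el}). We include the proof because we need $\varpi'$ to be independent of the point $u$. The notation is that of Section \ref{sectower}.

\begin{lemma}\label{hensel}
Let $\pi:\capp\to\caq$ be a morphism of $\cao$-schemes of finite presentation such that $\pi_{\Omega}$ is smooth. For every $\varpi$ there is $\varpi'$ with the following property. If $u\in\capp(\cao)$ and $v\in\caq(A)$ satisfy $v\equiv\pi(u)\pmod{\varpi'}$, then there is $w\in\capp(A)$ with $\pi(w)=v$ and $w\equiv u\pmod{\varpi}$.
\end{lemma}

\begin{proof}
Cover $\capp$ by finitely many affine open subsets, each mapping into an affine open subset of $\caq$. The point $u$ lies in one of them. Then $v$ lies in the corresponding open subset of $\caq$, since $\varpi'$ belongs to the \textsc{Jacobson} radical of $A$. So we may assume that $\caq=\spec(R)$ and $\capp=\spec(R[Y]/I)$, where $Y$ is a finite set of variables.

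By the Jacobian criterion, for every point of $\capp_{\Omega}$ there are $f_1,\dots,f_r\in I$, an $r\times r$ minor $\Delta$ of $(\partial f_i/\partial Y_j)$, and $h\in R[Y]$ with $hI\subseteq(f_1,\dots,f_r)$, such that $h\Delta$ does not vanish at the point. Finitely many of these products $h\Delta$ generate an ideal of $R[Y]/I$ which contains a non-zero $c\in\cao$. We take $\varpi'=c^2\varpi$.

Given $u$, one of these finitely many products satisfies $|h(u)\Delta(u)|\ge|c|$. Use $v:R\to A$ to regard the corresponding $f_i$, $\Delta$ and $h$ as polynomials over $A$, and let $y_0$ be the vector of $Y$-coordinates of $u$. Then $f_i(y_0)\equiv0$ and $\Delta(y_0)\equiv\Delta(u)$ modulo $c^2\varpi$. In particular $\Delta(y_0)$ divides $c$ in $A$. \textsc{Newton}'s method gives a vector $y\equiv y_0\pmod{c\varpi}$ over $A$ with $f_i(y)=0$ for all $i$. We have $h(y)\equiv h(u)\pmod{c\varpi}$, so $h(y)\ne0$. Since $A$ is a domain, all elements of $I$ vanish at $y$, and $y$ defines the point $w$.
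\end{proof}

\end{document}
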